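\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ind}{\mathrel{\downarrow}}

\begin{document}

\title{Exact saturation in simple, NIP and NTP$_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu>|T|$ be singular. We prove in ZFC that a simple theory $T$ has a $\mu$-saturated model which is not $\mu^+$-saturated, and that a countable NIP theory has one exactly when it is not distal. Both statements were previously known under additional set-theoretic hypotheses. Assuming $2^\mu=\mu^+$, we extend the characterization of distality to all NTP$_2$ theories. If $\mu$ is also a strong limit, we obtain such a model for every NSOP$_n$ theory.
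\end{abstract}

\maketitle

\section{Introduction}

Exact saturation at a cardinal $\mu$ asks for a model that is $\mu$-saturated without being $\mu^+$-saturated. For regular $\mu>|T|$ this puts no restriction on the theory $T$ \cite[Theorem 2.4, Fact 2.5]{KSS}. For singular $\mu$ it does: a $\mu$-saturated dense linear order, for example, is automatically $\mu^+$-saturated.

Kaplan, Shelah and Simon \cite{KSS} proved two theorems about singular $\mu>|T|$ with $2^\mu=\mu^+$. The first gives exact saturation for simple $T$, provided that in addition $\square_\mu$ holds and $\cof(\mu)>|T|$. The second says that for NIP $T$, exact saturation at $\mu$ is equivalent to non-distality. Kaplan, Ramsey and Shelah extended the first theorem to unshreddable theories with the independence property \cite{KRS1} and, for simple theories, to pseudo-elementary classes \cite{KRS2}, in both cases under set-theoretic assumptions.

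We remove all three hypotheses from the first theorem: in ZFC, every simple theory has exact saturation at every singular $\mu>|T|$ (Theorem \ref{thm:simple}). We also prove the second theorem in ZFC for countable theories, and for an arbitrary NIP theory at all sufficiently large singular cardinals (Theorem \ref{thm:NIP}).

We then pass to larger classes. If $2^\mu=\mu^+$, an NTP$_2$ theory has exact saturation at $\mu$ if and only if it is not distal (Theorem \ref{thm:NTP2}). This one statement contains both theorems of \cite{KSS}. If $\mu$ is moreover a strong limit, every theory which is NSOP$_n$ for some $n$ has exact saturation at $\mu$ (Theorem \ref{thm:NSOPn}). Neither result needs $\square_\mu$ or a condition on the cofinality.

These last two theorems reach beyond the class treated in \cite{KRS1}, where it is shown that NTP$_2$ and NSOP$_1$ theories need not be unshreddable. That paper also derives TP$_2$ and SOP$_n$ from a certain sufficient condition for the failure of exact saturation; here they are derived from the failure itself, outside the distal case for TP$_2$. We do not recover the main theorem of \cite{KRS1} in full, as we say nothing about unshreddable theories having both TP$_2$ and SOP$_n$ for all $n$.

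\section{Definitions and first results}

Throughout, $T$ is a complete theory with infinite monster model $\C$, and $\mu>|T|$ is a singular cardinal. A set is \emph{small} if it has fewer than $\mu$ elements. Sets of parameters are not assumed to be small unless we say so. A \emph{type} is a consistent set of formulas, not necessarily complete. We write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$.

\begin{defn}
$T$ has \emph{exact saturation at $\mu$} if some model of $T$ is $\mu$-saturated but not $\mu^+$-saturated.
\end{defn}

We will always witness this by a $\mu$-saturated model which omits a type over a subset of cardinality $\mu$.

\begin{notation}\label{not:X}
Fix a dense linear order $X$ without endpoints, of cardinality $\mu$, in which every interval contains $\mu$ pairwise disjoint intervals. Intervals are always open and nonempty. For instance, take the finitely supported functions from $\omega$ to an ordered abelian group of cardinality $\mu$, ordered lexicographically. Given a small set of points and cuts of $X$, every interval has a subinterval containing none of them.
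\end{notation}

\subsection{Chains}

Our constructions in ZFC end with the following observation.

\begin{lem}\label{lem:chains}
Let $\mathcal K$ be a nonempty class of subsets of $\C$, possibly carrying extra structure, ordered by an extension relation which implies inclusion. Suppose that the union of a chain in $\mathcal K$ belongs to $\mathcal K$ and extends all members of the chain. Suppose also that every small $1$-type over a member of $\mathcal K$ is realized in an extension of it. Then some member of $\mathcal K$ is a $\mu$-saturated model.
\end{lem}

\begin{proof}
Treating one type at a time, we can extend any $B\in\mathcal K$ so as to realize all small $1$-types over $B$. Iterate this $\mu^+$ times. The union realizes all small $1$-types over itself, and is a model by the Tarski--Vaught test.
\end{proof}

\subsection{Omitting types}\label{sec:omit}

This subsection is used only in Sections \ref{sec:NTP2} and \ref{sec:NSOP}. Let $|A|\le\mu$, let $\pi(x)$ be a type over $A$ with $|\pi|\le|T|$, and let $\RR$ be a nonempty set of at most $\mu$ types in $x$ over $A$.

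\begin{defn}
A set $B$ \emph{supports} $\RR$ if some small type over $B$ implies a member of $\RR$. A \emph{$(\pi,\RR)$-model} is a model $N\supseteq A$ with $|N|\le\mu$ which omits every member of $\RR$, and such that every formula over $N$ consistent with $\pi$ is satisfied by a realization of $\pi$ in $N$.
\end{defn}

The next lemma is a variant of the omitting types theorem for uncountable languages \cite[Section 2.2]{CK}.

\begin{lem}\label{lem:omit}
Suppose that $B\supseteq A$ has cardinality at most $\mu$ and does not support $\RR$. Then every small type over $B$ is realized in a $(\pi,\RR)$-model containing $B$.
\end{lem}

\begin{proof}
Take a sequence $\bar v$ of $\mu$ variables. We build an increasing continuous chain of types $s_\alpha(\bar v)$ over $B$, for $\alpha<\mu$, starting from the given type $s_0$. At each step we perform one of the following $\mu$ tasks.
\begin{enumerate}
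\item For a formula $\psi(w,\bar v)$ over $B$, add $\psi(v',\bar v)$ for a fresh variable $v'$, if this is consistent.
\item For a formula $\psi(x,\bar v)$ over $B$, add $\pi(v')\cup\{\psi(v',\bar v)\}$ for a fresh tuple $v'$, if this is consistent.
\item For $r\in\RR$ and a tuple $v'$ from $\bar v$ of the length of $x$, add $\neg\rho(v')$ for some $\rho\in r$, preserving consistency.
\end{enumerate}
We have $|s_\alpha|\le|s_0|+|T|+|\alpha|<\mu$, so fresh variables exist. Task (3) can be performed because the projection of $s_\alpha$ to $v'$ is defined by a small type over $B$, which does not imply $r$. Let $N$ be the set enumerated by a realization of $\bigcup_\alpha s_\alpha$. By (1) it is a model containing $B$, and by (2) and (3) it is a $(\pi,\RR)$-model.
\end{proof}

\begin{prop}\label{prop:support}
Assume that $2^\mu=\mu^+$ and that $T$ does not have exact saturation at $\mu$. If there is a $(\pi,\RR)$-model, then there is one which supports $\RR$.
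\end{prop}

\begin{proof}
Suppose not. The class of $(\pi,\RR)$-models is closed under unions of chains of length less than $\mu^+$, and there are at most $2^\mu=\mu^+$ small types over each of them. By Lemma \ref{lem:omit} and bookkeeping, there is a continuous chain $\langle N_\alpha\mid\alpha<\mu^+\rangle$ of $(\pi,\RR)$-models in which every small type over any $N_\alpha$ is eventually realized. Its union is $\mu$-saturated and omits the members of $\RR$, a contradiction.
\end{proof}

\section{Simple theories}

\begin{thm}\label{thm:simple}
If $T$ is simple, then $T$ has exact saturation at $\mu$.
\end{thm}

In the main case we follow \cite{KSS} in omitting a type which says that $x$ separates many pairs taken from indiscernible sequences. There are two new ingredients. First, each sequence has its own set over which it is kept indiscernible. These sets are not nested and may be arbitrarily large, so neither $\square_\mu$ nor cardinal arithmetic is needed. Second, we control only the realizations of one type of SU-rank one, which makes the cofinality of $\mu$ irrelevant.

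Assume that $T$ is simple, and write $\ind$ for forking independence. We use the forking calculus freely, together with the following.

\begin{fact}[{see \cite[Chapter 7]{TZ}}]\label{fact:simple}\leavevmode
\begin{enumerate}
\item A complete type in finitely many variables does not fork over some subset of its domain of cardinality at most $|T|$. Hence there is no increasing chain of such types $q_t\in S(A_t)$, $t<|T|^+$, in which every $q_{t+1}$ forks over $A_t$.
\item (Independence theorem) If $K$ is a model, $A\ind_KB$, $a\ind_KA$, $b\ind_KB$ and $a\equiv_Kb$, then $\tp(a/KA)\cup\tp(b/KB)$ has a realization $c$ with $c\ind_KAB$.
\end{enumerate}
\end{fact}

The next lemma isolates an argument from the proof of \cite[Main Lemma 3.11]{KSS}.

\begin{lem}\label{lem:amalg}
Let $P\subseteq N$, and let $\bar a$ be an infinite $P$-indiscernible sequence. Suppose that $\bar a\ind_PN$ and $b\ind_PN$. Then there is $b'\equiv_Nb$ such that $b'\ind_PN\bar a$ and $\bar a$ is $Pb'$-indiscernible.
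\end{lem}

\begin{proof}
Choose a model $K\supseteq P$ over which $\bar a$ is indiscernible, with $K\ind_{P\bar a}N$. Then $K\bar a\ind_PN$, so $\bar a\ind_KN$. Moving $b$ over $N$, we may assume that $b\ind_PNK\bar a$.

By Ramsey's theorem, compactness and an automorphism over $K$, there is $b''\equiv_Kb$ such that $\bar a$ is $Kb''$-indiscernible and every formula over $K$ true of $b''$ and an increasing tuple from $\bar a$ is true of $b$ and some increasing tuple from $\bar a$. As $\bar a$ is $K$-indiscernible and $b\ind_K\bar a$, we get $b''\ind_K\bar a$. The independence theorem gives $b'\models\tp(b/NK)\cup\tp(b''/K\bar a)$ with $b'\ind_KN\bar a$. Since $b'\ind_PK$, transitivity yields $b'\ind_PN\bar a$.
\end{proof}

There is a non-algebraic $1$-type $p$, over a model of cardinality at most $|T|$, all of whose forking extensions are algebraic. Indeed, otherwise we could build a chain of non-algebraic types over such models, contradicting Fact \ref{fact:simple}(1). Name the elements of this model by constants. This is harmless for Theorem \ref{thm:simple}, and now $p\in S(\emptyset)$ and the independence theorem holds over $\emptyset$. Let $\PP=p(\C)$. For $b\in\PP$ and any set $B$,
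\[
b\ind B\iff b\notin\acl(B).
\]

\begin{defn}
A set $B$ is \emph{closed} if $\bar e\ind_{B\cap\PP}B$ for every finite tuple $\bar e$ from $\PP$.
\end{defn}

\begin{lem}\label{lem:closed}
Every set is contained in a closed set, and the union of a chain of closed sets is closed. If $B$ is closed and $b\in\PP$, then $Bb$ is closed; if moreover $b\in\acl(B)$, then $b\in\acl(B\cap\PP)$.
\end{lem}

\begin{proof}
By symmetry, $B$ is closed iff $c\ind_{B\cap\PP}\PP$ for every finite tuple $c$ from $B$. By base monotonicity, this passes to unions of chains and is preserved by adding elements of $\PP$. Given any $B$, local character provides for each such $c$ a set $E_c\subseteq\PP$ with $|E_c|\le|T|$ and $c\ind_{E_c}\PP$. Then $B\cup\bigcup_cE_c$ is closed. The last assertion follows from $b\ind_{B\cap\PP}B$.
\end{proof}

We now define a type $r$ over a set of cardinality $\mu$, and a class of \emph{conditions} to which Lemma \ref{lem:chains} will be applied.

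\medskip\noindent\emph{Case 1: $p$ has a unique non-algebraic extension to every set.}
Fix $I\subseteq\PP$ with $|I|=\mu$, and let $r$ be the non-algebraic extension of $p$ to $I$. A condition is a closed set $B\supseteq I$ with $B\cap\PP\subseteq\acl(I)$. Conditions are ordered by inclusion, and $I$ is one.

\medskip\noindent\emph{Case 2: otherwise.}
There is a formula $\varphi(x,e)$ such that neither $p\cup\{\varphi(x,e)\}$ nor $p\cup\{\neg\varphi(x,e)\}$ forks over $\emptyset$. By induction on $i<\mu$, choose increasing closed sets $B_i$ and sequences $\bar a_i=\langle a_{i,n}\mid n<\omega\rangle\subseteq B_{i+1}$, where $\bar a_i$ is a Morley sequence in a non-forking extension of $\tp(e)$ to $B_i$. Then $\bar a_i$ is $B_i$-indiscernible, $\bar a_i\ind B_i$, and the family of all the $a_{i,n}$ is independent. By the independence theorem and compactness,
\[
r=p\cup\{\varphi(x,a_{i,0})\wedge\neg\varphi(x,a_{i,1})\mid i<\mu\}
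\]
is consistent.

A condition is a closed set $B$ containing all the $\bar a_i$, together with sets $P_i\subseteq B\cap\PP$ for $i<\mu$, such that, putting
\[
N_i=\bigcup_{j\le i}P_j\cup\bigcup_{j<i}\bar a_j,
\]
we have:
\begin{enumerate}
\item[(a)] $\bar a_i$ is $P_i$-indiscernible;
\item[(b)] $\bar a_i\ind N_i$;
\item[(c)] every element of $B\cap\PP$ lies in $P_i$ for all $i$ outside a small set.
\end{enumerate}
A condition is extended by enlarging $B$ and the $P_i$. Taking $B=\bigcup_iB_i$ and $P_i=B_i\cap\PP$ gives a condition.

\begin{rem}\label{rem:conditions}
In both cases, conditions are closed under unions of chains, and every condition omits $r$. In Case 2 the former uses the finite character of (a) and (b), and the latter follows from (a) and (c). Enlarging a condition $B$ to a closed set with the same intersection with $\PP$ gives a condition.
\end{rem}

\begin{mainlemma}\label{lem:mainsimple}
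Let $B$ be a condition, let $A\subseteq B$ be small, and let $q\in S(A)$ extend $p$. Then $q$ is realized in an extension of $B$.
\end{mainlemma}

\begin{proof}
Suppose first that $q$ is algebraic, and let $b\models q$. By Lemma \ref{lem:closed}, $Bb$ is closed and $b\in\acl(\bar e)$ for a finite tuple $\bar e$ from $B\cap\PP$. In Case 1, $Bb$ is a condition. In Case 2, add $b$ to every $P_i$ containing $\bar e$. Then (c) holds, and (a) and (b) persist because each $P_i$ and each $N_i$ grows only within its algebraic closure.

Now let $q$ be non-algebraic. In Case 1 it is realized by any element of $I\setminus\acl(A)$, so assume Case 2. The sets $N_i$ increase, and $\bar a_i\subseteq N_{i+1}$. By Fact \ref{fact:simple}(1), each finite tuple $c$ from $A$ satisfies $c\ind_{N_i}N_{i+1}$ for all but at most $|T|$ indices $i$. Together with (b), this shows that
\[
Z=\{i<\mu\mid\bar a_i\ind N_iA\}
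\]
has a small complement.

We construct an increasing chain of non-algebraic types $q_i\in S(N_iA)$ extending $q$. At $0$, at limits, and at $i+1$ for $i\notin Z$, take any non-algebraic extension of what has been constructed. Suppose that $i\in Z$, and let $b\models q_i$. Then $b\ind N_iA$ and $\bar a_i\ind N_iA$, so both independences also hold over $P_i\subseteq N_i$. Lemma \ref{lem:amalg} gives $b'\models q_i$ such that $\bar a_i$ is $P_ib'$-indiscernible and $b'\ind_{P_i}N_iA\bar a_i$. As $b'\ind P_i$, the type $\tp(b'/N_iA\bar a_i)$ is non-algebraic. Let $q_{i+1}$ be a non-algebraic extension of it.

Finally let $b\models\bigcup_iq_i$. Add $b$ to $B$, and to $P_i$ for each $i\in Z$. The set $Bb$ is closed, and (a) and (c) hold by construction. For every $i$ we have $b\ind N_i\bar a_i$ and $\bar a_i\ind N_i$. Hence $\bar a_i\ind N_ib$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
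By Lemma \ref{lem:chains} and Remark \ref{rem:conditions}, it suffices to realize a given $1$-type $q\in S(A)$, where $A$ is a small subset of a condition $B$, in an extension of $B$. By Main Lemma \ref{lem:mainsimple} we may assume that $q$ does not extend $p$.

As long as it is possible, pass to an extension of $B$, add a finite tuple from it to $A$, and replace $q$ by a forking extension. Take unions at limit stages. By Fact \ref{fact:simple}(1) this stops before $|T|^+$ steps, so $A$ remains small. We may therefore assume:
\begin{itemize}
\item[($\star$)] if $c$ is a finite tuple from an extension of $B$, then no extension of $q$ to $Ac$ forks over $A$.
\end{itemize}

Let $b\models q$. Take finite tuples $c$ from $B$ and $\bar e$ from $\PP$. Applying Main Lemma \ref{lem:mainsimple} one coordinate at a time, we find $\bar e'\equiv_{Ac}\bar e$ in an extension of $B$. By ($\star$), $q$ has no forking extension to $Ac\bar e'$, and hence none to $Ac\bar e$. As $c$ was arbitrary, $b\ind_AB\bar e$, so $\bar e\ind_Bb$. Since $B$ is closed, it follows that $\bar e\ind_{B\cap\PP}Bb$. As $b\notin\PP$, the set $Bb$ is closed and has the same intersection with $\PP$ as $B$. It is therefore a condition.
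\end{proof}

\section{Dependent theories}

In this section $T$ is NIP. If $\theta=\aleph_\alpha$, we write $\theta^{+\gamma}$ for $\aleph_{\alpha+\gamma}$.

\subsection{Preliminaries}

Recall from \cite{Si13} that an NIP theory is \emph{distal} if the following holds for all sequences $I_1,I_2,I_3$ indexed by dense orders without endpoints: if $I_1+b+I_2+I_3$ and $I_1+I_2+a+I_3$ are indiscernible, then so is $I_1+b+I_2+a+I_3$. Theories with the independence property are not distal.

\begin{fact}[{\cite[Proposition 4.12, Theorem 4.10]{KSS}}]\label{fact:KSS}
A distal theory does not have exact saturation at $\mu$. If $2^\mu=\mu^+$, then a non-distal NIP theory does.
\end{fact}

\begin{fact}[{Shrinking; \cite[Theorem 3.33]{Si15}, \cite[Fact 4.2]{KSS}}]\label{fact:shrink}
Let $\langle a_i\mid i\in J\rangle$ be $C$-indiscernible, let $d$ be a finite tuple, and let $\xi(y_1,\dots,y_n,z,w)$ be a formula. There is a partition of $J$ into finitely many convex sets such that, for each tuple $c$ from $C$, the truth value of $\xi(a_{i_1},\dots,a_{i_n},c,d)$ for $i_1<\dots<i_n$ depends only on the parts containing $i_1,\dots,i_n$.
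\end{fact}

We also need the density of compressible types, due to Bays, Kaplan and Simon.

\begin{fact}[{\cite[Theorem 3.4, Corollary 3.9]{BKS}}]\label{fact:BKS}
For every formula $\varphi(x;z)$ there is $k<\omega$ with the following property. For any set $B$ and any type $\pi(x)$, there is a complete $\varphi$-type $p$ over $B$ which is consistent with $\pi$ and \emph{$k$-compressible modulo $\pi$}: for every finite $p_0\subseteq p$ there is $p_1\subseteq p$ with $|p_1|\le k$ and $\pi\cup p_1\vdash p_0$.
\end{fact}

\subsection{Results}

\begin{thm}\label{thm:NIP}
Suppose that $T$ is NIP and $\mu\ge|T|^{+|T|}$. Then $T$ has exact saturation at $\mu$ iff it is not distal.
\end{thm}

The inequality holds whenever $\cof(\mu)\ge|T|$. In particular, if $T$ is countable then the theorem applies to every singular cardinal.

Shelah \cite[Question 2.30]{Sh900} asked whether an NIP theory with no infinite indiscernible set, even in $T^{\mathrm{eq}}$, can have exact saturation at a singular cardinal of cofinality greater than $|T|$. In \cite[Corollary 4.11]{KSS} a positive answer is deduced, under an instance of GCH, from the non-distal theory of \cite[Section 9.3.4]{Si15}, which has no such set. Theorem \ref{thm:NIP} applies to the same theory.

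\begin{cor}
The answer to \cite[Question 2.30]{Sh900} is positive in ZFC.
\end{cor}

One direction of Theorem \ref{thm:NIP} is in Fact \ref{fact:KSS}. For the other, fix $I_1,I_2,I_3,b,a$ witnessing that $T$ is not distal. Let $I=\langle a_i\mid i\in X\rangle$ be indiscernible with the same EM-type as $I_1+I_2+I_3$. A tuple \emph{fills} a cut of $X$ if inserting it in $I$ at that cut gives an indiscernible sequence. A \emph{filler} of an interval $J$ is a tuple filling a cut which has points of $J$ on both sides.

The following is a formula-by-formula version of the $D$-sets of \cite[Section 4]{KSS}.

\begin{defn}
A set $B\supseteq I$ is \emph{good} if, whenever a formula $\chi(y)$ over $B$ is true of $a_i$ for all $i$ in an interval $W$, it is true of all fillers of some subinterval of $W$.
\end{defn}

The set $I$ is good: take a subinterval which avoids the parameters of $\chi$. The union of a chain of good sets is good.

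\begin{lem}\label{lem:goodomits}
There is a type over $I$ which is omitted by every good set.
\end{lem}

\begin{proof}
There are a formula $\xi$ which holds of all increasing tuples from $I$, and increasing tuples $\bar e_l$ from $I_l$, such that $\neg\xi(\bar e_1,b,\bar e_2,a,\bar e_3)$. Choose in $X$, from left to right, a tuple $\bar\imath_1$, a cut $\mathfrak c$, a tuple $\bar\imath_2$, an interval $W$ and a tuple $\bar\imath_3$, where $\bar\imath_l$ is increasing and as long as $\bar e_l$. All tuples filling $\mathfrak c$ have the same type $r$ over $I$.

Let $\mathfrak d$ be a cut inside $W$. Every finite subset of $X$ containing the $\bar\imath_l$ embeds in $I_1+I_2+I_3$ in such a way that $\bar\imath_l$ goes to $\bar e_l$, and the three parts determined by $\mathfrak c$ and $\mathfrak d$ go to $I_1$, $I_2$ and $I_3$. By compactness there are $b'\models r$ and $a'$ filling $\mathfrak d$ with $\neg\xi(a_{\bar\imath_1},b',a_{\bar\imath_2},a',a_{\bar\imath_3})$. As $r$ is complete, such an $a'$ exists for every $b'\models r$. Thus $\xi(a_{\bar\imath_1},b',a_{\bar\imath_2},y,a_{\bar\imath_3})$ is true of $a_i$ for all $i\in W$, but fails for some filler of each subinterval. So $b'$ lies in no good set.
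\end{proof}

For the next definition and two lemmas, fix a good set $B$ and an interval $J$.

\begin{defn}
For a type $\pi(x)$ over $B$ and a formula $\chi(x,y)$ over $B$, let
\[
F(\pi,\chi)=\{i\in J\mid\pi\vdash\chi(x,a_i)\}.
\]
Say that $\pi$ \emph{secures} $\chi$ if there is a subinterval of $J$ such that $\pi\vdash\chi(x,a')$ for all its fillers $a'$. For an infinite cardinal $\theta$, say that $\pi$ is \emph{$\theta$-tame on $J$} if $|F(\pi,\chi)|\le\theta$ for every $\chi$ over $B$ which $\pi$ does not secure.
\end{defn}

\begin{lem}\label{lem:tame}
If $q(x)$ is a type over $C\subseteq B$ and $\langle a_i\mid i\in J\rangle$ is $C$-indiscernible, then $q$ is $|T|$-tame on $J$.
\end{lem}

\begin{proof}
We may assume that $q$ is closed under conjunction. Let $\chi=\chi(x,y,d)$ with $d$ from $B$, and suppose that $|F(q,\chi)|>|T|$. There is a formula $\psi(x,z)$ such that, for infinitely many $i\in J$, some $\psi(x,c_i)\in q$ implies $\chi(x,a_i,d)$. Apply Fact \ref{fact:shrink} over $C$ to
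\[
\xi(y,z,w)=\forall x\,(\psi(x,z)\to\chi(x,y,w)).
\]
Two of these indices $i<i'$ lie in the same part, so $\xi(a_j,c_i,d)$ holds for all $j\in(i,i')$. As $B$ is good, $\xi(y,c_i,d)$ is true of all fillers of a subinterval. So $q$ secures $\chi$.
\end{proof}

\begin{mainlemma}\label{lem:mainNIP}
For every $\varphi(x;z)$ and $k<\omega$ there is $n<\omega$ such that, if $\pi$ is $\theta$-tame on $J$ and $p$ is a complete $\varphi$-type over $B$ which is consistent with $\pi$ and $k$-compressible modulo $\pi$, then $\pi\cup p$ is $\theta^{+n}$-tame on $J$.
\end{mainlemma}

\begin{proof}
By NIP, there is $n\ge1$ such that no set of size $n$ is shattered by the conjunctions of at most $k$ instances of $\varphi$ and $\neg\varphi$. Suppose that $\pi\cup p$ does not secure $\chi$, and that $F=F(\pi\cup p,\chi)$ has cardinality at least $\theta^{+n}$.

If $\tau(x)$ is a finite conjunction of formulas from $p$, then $\pi$ does not secure $\tau\to\chi$. So $F_\tau=F(\pi,\tau\to\chi)$ has cardinality at most $\theta$. By compactness and compressibility, for each finite $u\subseteq F$ there is a conjunction $\tau_u$ of at most $k$ formulas from $p$ with $u\subseteq F_{\tau_u}$. For finite $v\subseteq F$, let $f(v)=F_\tau$, where $\tau=\bigwedge_{u\subseteq v}\tau_u$.

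There is $w\subseteq F$ of size $n$ such that $i\notin f(w\setminus\{i\})$ for all $i\in w$. This is Kuratowski's free set theorem \cite{Ku}, whose proof we recall. Take disjoint $F_1,\dots,F_n\subseteq F$ with $|F_l|=\theta^{+l}$. For $l=n,\dots,1$, choose $i_l\in F_l$ outside all the sets $f(\{j_1,\dots,j_{l-1},i_{l+1},\dots,i_n\})$ with $j_m\in F_m$. These sets contain at most $\theta^{+(l-1)}$ points in all, so this is possible. Put $w=\{i_1,\dots,i_n\}$.

For $i\in w$, choose a realization $g_i$ of
\[
\pi\cup\{\tau_u\mid u\subseteq w\setminus\{i\}\}\cup\{\neg\chi(x,a_i)\}.
\]
If $i\in u\subseteq w$, then $\pi\cup\{\tau_u\}\vdash\chi(x,a_i)$, so $g_i$ does not satisfy $\tau_u$. Thus for all $u\subseteq w$ we have $g_i\models\tau_u$ iff $i\notin u$. This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NIP}]
By Lemmas \ref{lem:chains} and \ref{lem:goodomits}, it is enough to show the following: if $B$ is good and $q(x)$ is a type over a small $C\subseteq B$, then $Bb'$ is good for some $b'\models q$.

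Enumerate the formulas without parameters as $\varphi_\beta(x;z_\beta)$, $\beta<|T|$. Define an increasing continuous chain of types by $\pi_0=q$ and $\pi_{\beta+1}=\pi_\beta\cup p_\beta$, where $p_\beta$ is given by Fact \ref{fact:BKS} for $\varphi_\beta$, $B$ and $\pi_\beta$. Let $n_\beta$ be given by Main Lemma \ref{lem:mainNIP}. Put $\theta_0=|T|$ and $\theta_{\beta+1}=\theta_\beta^{+n_\beta}$, and take suprema at limits. For $\beta<|T|$, a sum of $\beta$ finite ordinals is less than $|T|$. Hence $\theta_\beta<|T|^{+|T|}\le\mu$.

If $\langle a_i\mid i\in J\rangle$ is $C$-indiscernible, then each $\pi_\beta$ is $\theta_\beta$-tame on $J$. This follows by induction from Lemma \ref{lem:tame} and Main Lemma \ref{lem:mainNIP}. At a limit $\beta$, a formula $\chi$ not secured by $\pi_\beta$ is not secured by any earlier $\pi_\gamma$, and $F(\pi_\beta,\chi)=\bigcup_{\gamma<\beta}F(\pi_\gamma,\chi)$.

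Let $b'\models\bigcup_\beta\pi_\beta$. Suppose that $\chi(b',a_i,d)$ holds for all $i$ in an interval $W$, where $d$ is from $B$. Apply Fact \ref{fact:shrink} over $\emptyset$ to all formulas and all finite tuples from $C$. This yields a small set of cuts, and any subinterval $J\subseteq W$ avoiding them is $C$-indiscernible. Let $\beta$ be such that $\varphi_\beta$ is $\chi(x;y,w)$. Then $\pi_{\beta+1}\vdash\chi(x,a_i,d)$ for all $i\in J$, and $|J|=\mu>\theta_{\beta+1}$. So $\pi_{\beta+1}$ secures $\chi(x,y,d)$, and $\chi(b',y,d)$ is true of all fillers of a subinterval of $W$.
\end{proof}

\section{NTP$_2$ theories}\label{sec:NTP2}

A formula $\psi(y,z)$ has TP$_2$ if there are $K<\omega$ and an array $\langle e_{j,k}\mid j,k<\omega\rangle$ such that every row $\{\psi(y,e_{j,k})\mid k<\omega\}$ is $K$-inconsistent and every path $\{\psi(y,e_{j,h(j)})\mid j<\omega\}$ is consistent. The theory $T$ is NTP$_2$ if no formula has TP$_2$. Simple theories and NIP theories are NTP$_2$.

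\begin{thm}\label{thm:NTP2}
Suppose that $T$ is NTP$_2$ and $2^\mu=\mu^+$. Then $T$ has exact saturation at $\mu$ iff it is not distal.
\end{thm}

By Fact \ref{fact:KSS}, only the case where some formula $\varphi(x,y)$ has the independence property remains. Fix such a formula. If exact saturation fails, Proposition \ref{prop:support} produces a formula which decides $\varphi$ on infinitely many members of an indiscernible sequence. We repeat this $|T|^+$ times, keeping the members decided at different stages interleaved. The following lemma turns interleaving into an array.

\begin{lem}\label{lem:transpose}
Let $\Lambda(z)$ be a type, where $z$ may be infinite, and let $\Gamma$ be a set of formulas $\Theta(y,z)$. Suppose that for every $n$ there are $b_0,\dots,b_{n-1}$ such that, for all $\Theta_0,\dots,\Theta_{n-1}\in\Gamma$, some $e\models\Lambda$ satisfies $\bigwedge_{l<n}\Theta_l(b_l,e)$. Then there are $e^m\models\Lambda$, for $m<\omega$, such that $\{\Theta_m(y,e^m)\mid m<\omega\}$ is consistent for every choice of $\Theta_m\in\Gamma$.
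\end{lem}

\begin{proof}
By compactness we may assume that $\Gamma$ is finite and consider only $m<M$, for some finite $M$. List the functions $M\to\Gamma$ as $h_0,\dots,h_{n-1}$. For each $m$, choose $e^m$ for the formulas $h_0(m),\dots,h_{n-1}(m)$. Then $b_l$ realizes the path given by $h_l$.
\end{proof}

A family of tuples $\langle b_i\rangle$ is \emph{shattered by} a type $\pi(x)$ if $\pi\cup\{\varphi(x,b_i)^{\eta(i)}\}_i$ is consistent for every choice of $\eta(i)\in\{0,1\}$.

\begin{defn}
A \emph{tower} of length $\delta$ is a sequence of formulas $\sigma_t(x,c_t)$, tuples $g_t$ and signs $\epsilon_t\in\{0,1\}$, for $t<\delta$, such that $\sigma_s(g_t,c_s)$ holds whenever $s<t$. We write $d=\langle c_tg_t\mid t<\delta\rangle$, $\pi(x,d)=\{\sigma_t(x,c_t)\mid t<\delta\}$, and
\[
\Phi_t(y,d)=\forall x\,\bigl(\sigma_t(x,c_t)\to\varphi(x,y)^{\epsilon_t}\bigr)\wedge\neg\varphi(g_t,y)^{\epsilon_t}.
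\]
A \emph{word} is a function $w:n\to\delta\cup\{*\}$ with $n<\omega$. A sequence $\langle b_l\mid l<n\rangle$ \emph{reads $w$ over $d$} if $\Phi_{w(l)}(b_l,d)$ holds whenever $w(l)\ne*$, and $\langle b_l\mid w(l)=*\rangle$ is shattered by $\pi(x,d)$.

The tower is \emph{free} if there is a sequence $\langle b_l\mid l<\omega\rangle$ such that, for every word $w$ of length $n$, the sequence $\langle b_l\mid l<n\rangle$ reads $w$ over some $d'\equiv d$.
\end{defn}

\begin{rem}\label{rem:free}
Being a witness to freeness is type-definable, and it passes to subsequences (pad words with $*$). So a free tower has an indiscernible witness. The empty tower is free by the choice of $\varphi$. By compactness, a tower of limit length is free if all its proper initial segments are.
\end{rem}

\begin{lem}\label{lem:short}
If there is a free tower of length $|T|^+$, then $T$ has TP$_2$.
\end{lem}

\begin{proof}
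There is an infinite set $S$ of indices on which the formula $\sigma_t(x,z)$ and the sign $\epsilon_t=\epsilon$ are constant. For $t\in S$, the $\Phi_t(y,d)$ are instances of a single formula. They are pairwise inconsistent: if $s<t$ are in $S$, then $\Phi_s(y,d)$ implies $\varphi(g_t,y)^\epsilon$, while $\Phi_t(y,d)$ implies its negation. Apply Lemma \ref{lem:transpose} to $\Lambda=\tp(d)$ and $\Gamma=\{\Phi_t\mid t\in S\}$.
\end{proof}

\begin{mainlemma}\label{lem:mainNTP2}
Suppose that $T$ is NTP$_2$, that $2^\mu=\mu^+$, and that $T$ does not have exact saturation at $\mu$. Then every free tower of length $\delta<|T|^+$ extends to a free tower of length $\delta+1$.
\end{mainlemma}

\begin{proof}
Write $\pi=\pi(x,d)$. Fix an indiscernible witness to freeness, and call any sequence with its EM-type a \emph{$\Sigma$-sequence}. By applying automorphisms, we see that every word is read over $d$ itself by some $\Sigma$-sequence.

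\medskip\noindent\emph{Step 1: the sequence.}
Call a sequence \emph{extendable} if each finite subsequence can be enlarged to a $\Sigma$-sequence by inserting, at any finitely many prescribed places, tuples satisfying any prescribed formulas $\Phi_t(y,d)$, $t<\delta$.

Label a dense linear order by $\delta\cup\{*\}$ so that each label occurs densely. By compactness, some $\Sigma$-sequence indexed by this order reads all the finite subwords over $d$. Its subsequence labelled $*$ is extendable and is shattered by $\pi$. Both properties are type-definable over $d$ and pass to subsequences. So by Ramsey's theorem and compactness there is a $d$-indiscernible sequence $I=\langle b_i\mid i\in X\rangle$ with both properties.

\medskip\noindent\emph{Step 2: the new level of the tower.}
Choose $\eta:X\to\{0,1\}$ taking both values in every interval; this is possible as there are $\mu$ intervals, each of cardinality $\mu$. Let $\RR$ consist of the types
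\[
r_W=\pi\cup\{\varphi(x,b_i)^{\eta(i)}\mid i\in W\},\qquad W\text{ an interval of }X.
\]
The set $A=dI$ does not support $\RR$. Indeed, given $W$ and a small type over $A$, there is a subinterval of $W$ on which all $b_i$ have the same type over its parameters, and $\eta$ takes both values there.

By Lemma \ref{lem:omit} and Proposition \ref{prop:support}, there are a $(\pi,\RR)$-model $N$, an interval $W$, and a small type $q$ over $N$ with $q\vdash r_W$. We may assume that $q$ is closed under conjunction. Say that $g$ \emph{errs at} $i$ if $\varphi(g,b_i)^{\eta(i)}$ fails. As $N$ omits the members of $\RR$, every realization of $\pi$ in $N$ errs somewhere in every interval.

Choose $g_\delta\models\pi$ in $N$. It errs at $\mu$ points $i\in W$, and for each of them some formula of $q$ implies $\varphi(x,b_i)^{\eta(i)}$. As $q$ is small, there is an infinite set $P$ of these points on which this formula $\sigma_\delta(x,c_\delta)$ and the sign $\eta(i)=\epsilon_\delta$ are constant. We now have a tower of length $\delta+1$, with parameters $d^+$ and type $\pi^+=\pi(x,d^+)$. Moreover, $\Phi_\delta(b_i,d^+)$ holds for all $i\in P$. It remains to show that this tower is free.

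\medskip\noindent\emph{Step 3: an array.}
Let $\chi(y;x,x')$ be the formula $\varphi(x,y)\leftrightarrow\neg\varphi(x',y)$. We claim that there are $d^m\equiv d^+$ and $e^m_k\models\pi(x,d^m)$, for $m,k<\omega$, such that:
\begin{itemize}
\item[($\dagger$)] whenever we choose, for each $m$, one formula of the form $\Phi_t(y,d^m)$ with $t\le\delta$ or $\chi(y;e^m_k,e^m_{k'})$ with $k<k'$, the chosen formulas are jointly consistent.
\end{itemize}

Fix $n$, and take $j_0<\dots<j_n$ in $P$. By induction on $k<\omega$, choose $e_k\models\pi^+$ in $N$ and $i_{k,l}\in(j_l,j_{l+1})$ for $l<n$, so that $e_k$ errs at each $i_{k,l}$ but at no $i_{k',l}$ with $k'<k$. To find $e_k$, note that $\sigma_\delta(x,c_\delta)$ together with finitely many formulas of $r_W$ is implied by $q$. So it is consistent with $\pi$, and is satisfied by a realization of $\pi$ in $N$. This realization errs in every interval, which gives the $i_{k,l}$. By construction, $\chi(b_{i_{k,l}};e_k,e_{k'})$ holds for $k<k'$.

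Now take any list of $n$ formulas, each of the form $\Phi_t(y,d^+)$ or $\chi(y;e_k,e_{k'})$ with $k<k'$. Some $\Sigma$-sequence of length $n$ satisfies them in order. Indeed, in position $l$ use $b_{j_l}$ for $\Phi_\delta$ and $b_{i_{k,l}}$ for $\chi(y;e_k,e_{k'})$, and fill the other positions by extendability. All $\Sigma$-sequences of length $n$ are conjugate. So Lemma \ref{lem:transpose} applies, with $\Lambda(z',\langle x_k\rangle_{k<\omega})$ saying that $z'\equiv d^+$ and $x_k\models\pi(x,z')$ for all $k$. This proves the claim.

These properties of the array are type-definable. They are preserved when we thin out each row or pass to a subsequence of the rows. By Ramsey's theorem and compactness, we may therefore assume that the sequences $\bar e^m=\langle e^m_k\mid k<\omega\rangle$ are mutually indiscernible over $\{d^m\mid m<\omega\}$, and that $\langle d^m\bar e^m\mid m<\omega\rangle$ is indiscernible.

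\medskip\noindent\emph{Step 4: applying NTP$_2$.}
Let $S\subseteq M<\omega$. Let $t_m\le\delta$ for $m\in M\setminus S$, and let $\nu_m:\omega\to\{0,1\}$ for $m\in S$. We claim that
\[
\{\Phi_{t_m}(y,d^m)\mid m\in M\setminus S\}\cup\{\varphi(e^m_k,y)^{\nu_m(k)}\mid m\in S,\ k<\omega\}\tag{$\ddagger$}
\]
is consistent. We use the standard device of grouping rows into blocks; compare \cite{BYC}. For $j,k<\omega$ put
\[
\Xi_{j,k}(y)=\bigwedge_{m\in M\setminus S}\Phi_{t_m}(y,d^{jM+m})\wedge\bigwedge_{m\in S}\chi(y;e^{jM+m}_{2k},e^{jM+m}_{2k+1}).
\]
These are instances of one formula, and every path through this array is consistent by ($\dagger$). The parameters in each row form an indiscernible sequence, and all rows have the same type. If $\{\Xi_{0,k}\mid k<\omega\}$ were inconsistent, all rows would be $K$-inconsistent for a single $K$, contradicting NTP$_2$.

So let $b$ realize $\{\Xi_{0,k}\mid k<\omega\}$. For $m\in S$, the formula $\varphi(e^m_k,b)$ takes each truth value for infinitely many $k$. Hence its truth values are given by $\nu_m$ along some subsequence of $\bar e^m$. By mutual indiscernibility, an automorphism fixing all the $d^m$ sends these subsequences to the sequences $\bar e^m$. The image of $b$ realizes ($\ddagger$).

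\medskip\noindent\emph{Step 5: freeness.}
By compactness, it is enough to treat finitely many words $w_0,\dots,w_{M-1}$ of the new tower, and by padding we may assume that they have the same length $n$. Choose $\rho_0,\dots,\rho_{n-1}:\omega\to\{0,1\}$ such that $\langle\rho_l(k)\mid l<n\rangle$ takes all $2^n$ values as $k$ varies. By Step 4, for each $l<n$ there is $b'_l$ such that for every $m<M$:
\begin{itemize}
\item if $w_m(l)\ne*$, then $\Phi_{w_m(l)}(b'_l,d^m)$ holds;
\item if $w_m(l)=*$, then $\varphi(e^m_k,b'_l)^{\rho_l(k)}$ holds for all $k$.
\end{itemize}
Since the $e^m_k$ realize $\pi(x,d^m)$, the sequence $\langle b'_l\mid l<n\rangle$ reads $w_m$ over $d^m$ for each $m<M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NTP2}]
If $T$ is NIP, apply Fact \ref{fact:KSS}. Otherwise $T$ is not distal, and we must show that it has exact saturation at $\mu$. If it did not, Remark \ref{rem:free} and Main Lemma \ref{lem:mainNTP2} would give a free tower of length $|T|^+$, contradicting Lemma \ref{lem:short}.
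\end{proof}

\section{NSOP$_n$ theories}\label{sec:NSOP}

Let $n\ge3$. Following \cite{Sh500}, $T$ has SOP$_n$ if there are a formula $R(y,y')$ and tuples $d_i$, $i<\omega$, such that $R(d_i,d_j)$ holds for all $i<j$, but $R$ has no cycle of length $n$. Otherwise $T$ is NSOP$_n$. Every NSOP$_1$ theory is NSOP$_3$.

\begin{thm}\label{thm:NSOPn}
Suppose that $\mu$ is a strong limit and $2^\mu=\mu^+$. If $T$ is NSOP$_n$ for some $n\ge3$, then $T$ has exact saturation at $\mu$.
\end{thm}

\begin{proof}
Suppose that $T$ does not have exact saturation at $\mu$. We first show that every non-algebraic $1$-type $r$, complete over a model $A$ with $|A|\le\mu$, is implied by a small non-algebraic type. As $A$ is an $(\emptyset,\{r\})$-model, Proposition \ref{prop:support} gives a model $N$ omitting $r$ and a small type $q$ over $N$ implying $r$. If $q$ were algebraic it would be realized in $N$, which is impossible.

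Using this, choose for $\alpha<\mu^+$ small non-algebraic types $q_\alpha(x)$, closed under conjunction, and elements $b_\alpha\models q_\alpha$, such that
\[
q_\beta\vdash q_\alpha\cup\{x\ne b_\alpha\}\qquad\text{for }\alpha<\beta.
\]
At stage $\beta$, the type $\bigcup_{\alpha<\beta}q_\alpha$ is non-algebraic. Extend it to a complete non-algebraic type over a model of cardinality at most $\mu$ containing its parameters and all earlier $b_\alpha$, and apply the previous paragraph.

Passing to a subsequence of length $\mu^+$, we may assume that $|q_\alpha|\le\lambda$ for a fixed $\lambda$ with $|T|\le\lambda<\mu$. As $2^\lambda<\mu$, we may further assume that $q_\alpha=\{\sigma_\xi(x,d_{\alpha,\xi})\mid\xi<\lambda\}$, where the formulas $\sigma_\xi$ do not depend on $\alpha$. For $\alpha<\beta$, choose $h:\lambda\to\lambda$ such that for all $\xi<\lambda$,
\[
\sigma_{h(\xi)}(x,d_{\beta,h(\xi)})\vdash\sigma_\xi(x,d_{\alpha,\xi})\wedge x\ne b_\alpha.
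\]
This colours pairs with $2^\lambda$ colours, and $(2^{2^\lambda})^+<\mu$. By the Erd\H{o}s--Rado theorem, there is an infinite set $H\subseteq\mu^+$ on whose pairs $h$ is constant.

Fix $n\ge3$. Put $\xi_0=0$, $\xi_{k+1}=h(\xi_k)$ and $\tau_k=\sigma_{\xi_k}$. For $y=(u,y_0,\dots,y_n)$, let $R(y,y')$ be
\[
\tau_n(u',y'_n)\wedge\bigwedge_{k<n}\forall x\,\bigl(\tau_{k+1}(x,y'_{k+1})\to(\tau_k(x,y_k)\wedge x\ne u)\bigr).
\]
The tuples $(b_\alpha,d_{\alpha,\xi_0},\dots,d_{\alpha,\xi_n})$ for $\alpha\in H$ form an infinite $R$-chain. Suppose that $R(y^m,y^{m+1})$ holds for all $m<n$. Then $\tau_n(u^n,y^n_n)$ holds, and descending one step at a time gives $\tau_m(u^n,y^m_m)$ and $u^n\ne u^m$ for all $m<n$. In particular $y^n\ne y^0$, so $R$ has no cycle of length $n$. Thus $T$ has SOP$_n$ for every $n\ge3$.
\end{proof}

Combining this with Theorem \ref{thm:NTP2}, we obtain the following.

\begin{cor}
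Assume GCH. If $T$ fails to have exact saturation at some singular cardinal greater than $|T|$, then $T$ has SOP$_n$ for every $n$, and $T$ is either distal or has TP$_2$.
\end{cor}

\begin{rem}
We do not know whether Theorems \ref{thm:NTP2} and \ref{thm:NSOPn} hold without their assumptions on cardinal arithmetic. Nor do we know whether Theorem \ref{thm:NIP} holds in ZFC for uncountable $T$ and $|T|<\mu<|T|^{+|T|}$.
\end{rem}

\begin{thebibliography}{KRS22}

\bibitem[BKS]{BKS} M. Bays, I. Kaplan and P. Simon, \emph{Density of compressible types and some consequences}, arXiv:2107.05197.

\bibitem[BYC]{BYC} I. Ben Yaacov and A. Chernikov, \emph{An independence theorem for NTP$_2$ theories}, J. Symb. Log. 79 (2014), 135--153.

\bibitem[CK]{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

\bibitem[KRS1]{KRS1} I. Kaplan, N. Ramsey and S. Shelah, \emph{Criteria for exact saturation and singular compactness}, Ann. Pure Appl. Logic 172 (2021), 102992.

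\bibitem[KRS2]{KRS2} I. Kaplan, N. Ramsey and S. Shelah, \emph{Exact saturation in pseudo-elementary classes for simple and stable theories}, arXiv:2009.08365.

\bibitem[KSS]{KSS} I. Kaplan, S. Shelah and P. Simon, \emph{Exact saturation in simple and NIP theories}, J. Math. Log. 17 (2017), 1750001. Numbering follows arXiv:1510.02741.

\bibitem[Ku]{Ku} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem[Sh96]{Sh500} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\bibitem[Sh15]{Sh900} S. Shelah, \emph{Dependent theories and the generic pair conjecture}, Commun. Contemp. Math. 17 (2015).

\bibitem[Si13]{Si13} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013), 294--318.

\bibitem[Si15]{Si15} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

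\bibitem[TZ]{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
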